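# A plane and a half: optimal strong multimedia IPP codes of length three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Cheng, Miao and Wu determined the largest size of a $q$-ary strong multimedia identifiable parent property code of length 3, against two colluders, for $q\equiv0,1,2,5\pmod 6$. We give a short, self-contained proof. For odd $q$ the code is one plane together with half of another. For even $q>2$ we adjoin one symbol. In a separate section we extend the result to every $q\ge5$.

## 1. Introduction

A *code* is a set $C\subseteq Q^3$, where $|Q|=q$. For $X\subseteq C$, let $X(j)$ be the set of $j$th symbols of the words of $X$, and put
$$\operatorname{desc}(X)=X(1)\times X(2)\times X(3).$$
A *parent set* for $X$ is a set $Y\subseteq C$, of any size, with $\operatorname{desc}(Y)=\operatorname{desc}(X)$.

The code is a *2-SMIPPC* (strong multimedia identifiable parent property code) if, whenever $1\le |X|\le2$, the parent sets for $X$ have a word in common. Let $M(q)$ be the largest size of such a code, and put
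$$f(q)=q^2+\binom q2 .$$

The main theorem of Jiang, Cheng, Miao and Wu [3] is the following.

**Theorem 1.** *If $q>2$ and $q\equiv0,1,2,5\pmod6$, then $M(q)=f(q)$. Also $M(2)=4$.*

### Previous work

The upper bound $f(q)$ is due to Cheng, Ji and Miao [1], who proved it for the larger class of separable codes. The construction in [3] uses a difference-matrix criterion from [1] and a classification into four configurations from [2]. It leads to a side condition involving the equation $13b=0$, and to further conditions when $q$ is even. These are met by treating six infinite families separately, followed by the seven values $q=6,8,14,20,26,32,38$.

That proof is the simplest one I know of. I have not been able to consult the later journal papers [4, 5] on these codes, so my comparisons are with [3].

### What is new

The main contribution is the proof of Theorem 1 in Sections 2 and 3. It uses no outside results. For $q>2$ it consists of one construction and one extension step, with no exceptional values.

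As in [3], which follows [1], the code is a Latin square plus half of another, with a symbol $\infty$ adjoined when $q$ is even. Two new choices remove the case analysis.

* We use the planes $x+y+z=0$ and $x-y+2z=0$. Because the coefficients $1$ and $-1$ are opposite, no word of the first plane has neighbours in all three directions. The main forbidden configuration then cannot be centred on that plane, and there is no equation to solve.
* We attach $\infty$ in a way that preserves this property, so even $q$ needs no further arithmetic conditions.

Section 4, which is not needed for Theorem 1, covers the two residue classes omitted in [3].

**Theorem 2.** *$M(q)=f(q)$ for every $q\ge5$.*

I have not found Theorem 2 in the literature, subject to the reservation about [4, 5] above. The values $q=3,4$ are not treated here.

## 2. Two local conditions

Two codewords are *$j$-neighbours* if they differ in coordinate $j$ and nowhere else. They then form a *$j$-edge*, whose *label* is the unordered pair of their $j$th symbols. The next lemma combines criteria from [1] and [3]. We prove it directly.

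**Lemma 3.** *A code $C$ is a 2-SMIPPC if and only if the following hold.*

* **(L)** *For each $j$, distinct $j$-edges have distinct labels.*
* **(O)** *If a codeword $(x,y,z)$ has neighbours $(x',y,z)$, $(x,y',z)$ and $(x,y,z')$, then the* opposite word *$(x',y',z')$ is not in $C$.*

*Proof.* Suppose (L) fails. Writing coordinate $j$ first, there are codewords $(a,u),(b,u),(a,v),(b,v)$ with $a\ne b$ and $u\ne v$. The disjoint sets $\{(a,u),(b,v)\}$ and $\{(b,u),(a,v)\}$ have the same $\operatorname{desc}$. If (O) fails, the three neighbours form a parent set for $\{(x,y,z),(x',y',z')\}$ that is disjoint from it. So both conditions are necessary.

Now assume (L) and (O), and suppose that the parent sets for some $X$ with $1\le|X|\le2$ have no common word. A singleton is its own only parent set, so $X=\{p,p'\}$ with $p\neq p'$. Identify $\operatorname{desc}(X)$ with $\{0,1\}^d$, where $d\le3$, so that $p=0\cdots0$ and $p'=1\cdots1$. Let $E$ be the set of the other codewords in this cube.

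Some parent set omits $p$, and some parent set omits $p'$. Hence $E$ takes both values in every coordinate. On the other hand, $E$ contains no complementary pair: for some $j$, one word of the pair would be a $j$-neighbour of $p$ and the other a $j$-neighbour of $p'$, contradicting (L). It follows that $|E|\ge3$ and $d=3$.

If all words of $E$ have the same weight, they are the three neighbours of $p$ or of $p'$, contradicting (O). Otherwise we may assume $100,110\in E$, so that $011,001\notin E$. A $0$ in the first coordinate must then come from $010$, and a $1$ in the third from $101$. These words are complementary, a contradiction. ∎

## 3. Proof of Theorem 1

### 3.1. The upper bound

This is the bound of [1]. Let $m_{xy}$ be the number of codewords that begin with $x,y$. There are $\sum\binom{m_{xy}}2$ edges in direction 3, so (L) gives
$$|C|-q^2=\sum_{x,y}(m_{xy}-1)\le\sum_{x,y}\binom{m_{xy}}2\le\binom q2 .$$

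### 3.2. A plane and a half

Let $R$ be a commutative ring of odd order $n>1$, with an element $c$ such that $c-1$, $c$ and $c+1$ are units. For Theorem 1 we need only
$$R=\mathbb Z_n,\qquad \gcd(n,6)=1,\qquad c=2.$$
Let $A$ consist of one element from each pair $\{a,-a\}$ with $a\ne0$, chosen so that $1\in A$. In $\mathbb Z_n$ take $A=\{1,\dots,(n-1)/2\}$.

For $p=(x,y,z)\in R^3$ put
$$\sigma(p)=x+y+z,\qquad \lambda(p)=x-y+cz .$$
Our code is $C=D\cup S$, where
$$D=\{p:\sigma(p)=0\},\qquad S=\{p:\lambda(p)=0,\ \sigma(p)\in A\}.$$

Write $(\lambda_1,\lambda_2,\lambda_3)=(1,-1,c)$, and let $e_1,e_2,e_3$ be the standard basis. The $\lambda_j$ and their pairwise differences are units. For each $j$, the map
$$p\longmapsto(p_j,\sigma(p),\lambda(p))\quad\text{is a bijection of }R^3,\tag{1}$$
because its determinant is one of those differences. In particular $|C|=n^2+n|A|=f(n)$.

Changing one coordinate changes both $\sigma$ and $\lambda$, so every edge joins $S$ to $D$. Put $D_t=\{p\in D:\lambda(p)=t\}$. The neighbours of a codeword are as follows.

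* If $p\in S$ and $\sigma(p)=a$, its only $j$-neighbour is $p-ae_j$.
* If $p\in D_t$, its only possible $j$-neighbour is $p-(t/\lambda_j)e_j$. This is a codeword exactly when $-t/\lambda_j\in A$.

**Condition (L).** The $j$-edge at $p\in S$ has label $\{p_j,p_j-a\}$, where $a=\sigma(p)\in A$. Since $A\cap(-A)=\varnothing$, the label determines $a$ and $p_j$. By (1) it determines $p$.

**Condition (O).** The word opposite $p\in S$ is $p-(a,a,a)$. It has $\sigma=-2a\ne0$ and $\lambda=-ca\ne0$, so it is not in $C$. A word of $D_t$ cannot have both a 1-neighbour and a 2-neighbour, since that would put both $-t$ and $t$ in $A$.

Thus $M(n)=f(n)$. This settles $q\equiv1,5\pmod6$.

### 3.3. One more symbol

Put $T_1=T_2=D_0$ and $T_3=D_c$. Since $0,-1\notin A$, no word of $T_j$ has a $j$-neighbour. By (1), each symbol occurs exactly once in each coordinate of $T_j$.

For each $j$ and each $p\in T_j$, add to $C$ a copy of $p$ with its $j$th symbol replaced by $\infty$. Also add $(\infty,\infty,\infty)$. The new code has $f(n)+3n+1=f(n+1)$ words.

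Two copies with $\infty$ in the same position differ in both other positions, and no codeword has exactly two symbols $\infty$. So the only new edges join a copy to its original.

**Condition (L).** The new $j$-edges have the labels $\{x,\infty\}$, $x\in R$, once each.

**Condition (O).** The words of $S$ gain no neighbours, so (O) still holds at them. No other word has neighbours in all three directions:

* a new word has at most one neighbour;
* a word of $D_0$ still has no 3-neighbour;
* a word of $D\setminus D_0$ gains no 1-neighbour or 2-neighbour, so it still lacks one of the two.

Thus $M(n+1)=f(n+1)$. This settles $q\equiv0,2\pmod6$ with $q>2$.

### 3.4. The binary case

The code $\{000,011,101,110\}$ has no edges, so $M(2)\ge4$.

For the upper bound we argue as in [3]. Any five binary words include a complementary pair $p,p'$. If the other three agree in some coordinate, then together with $p$ or $p'$ they fill a face of the cube, contradicting (L). Otherwise they form a parent set for $\{p,p'\}$ that is disjoint from it. Hence $M(2)=4$.

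This completes the proof of Theorem 1. ∎

**Remark.** After rescaling a coordinate, the code of [3] for odd $q$ has the form in Section 3.2 with $\lambda=4x+3y+2z$. If a word of $D_t$ has three neighbours, its opposite word then has $\sigma=-t(\frac14+\frac13+\frac12)=-\frac{13}{12}t$. This is the source of the exceptional prime 13 there.

## 4. Proof of Theorem 2

It remains to construct codes of size $f(q)$ for $q\ge9$ with $q\equiv3,4\pmod6$.

### 4.1. The values 9 and 10

Apply Sections 3.2 and 3.3 with $R=\mathbb F_9$ and any $c\notin\mathbb F_3$.

### 4.2. Several more symbols

**Lemma 4.** *Let $n>1$ be coprime to $6$. Let $B\subseteq A=\{1,\dots,(n-1)/2\}$ be a set of size $k$ such that $5b\ne0$ and $7b\ne0$ in $\mathbb Z_n$ for all $b\in B$. If $M(k)=f(k)$, then $M(n+k)=f(n+k)$.*

*Proof.* Start with the code of Section 3.2 for $R=\mathbb Z_n$ and $c=2$. Add a 2-SMIPPC $K$ of size $f(k)$ on new symbols $\infty_b$, $b\in B$.

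Since $-b\notin A$, no word of $D_{\lambda_jb}$ has a $j$-neighbour. For every $j$ and $b$, add a copy of each word of $D_{\lambda_jb}$ with its $j$th symbol replaced by $\infty_b$. The total size is $f(n)+f(k)+3nk=f(n+k)$.

No codeword has exactly two infinite symbols. As in Section 3.3, the only new edges outside $K$ join a copy to its original. In each direction they carry each label $\{x,\infty_b\}$ once, so (L) holds. Words of $S$ and $K$ gain no neighbours, and each copy has only one. So (O) needs checking only at a word $p\in D_t$ with three neighbours.

The 1-neighbour and 2-neighbour of $p$ cannot both be old or both be new, since either case would put $t$ and $-t$ in $A$. So $p$ has one or two new neighbours. If it has two, the opposite word has exactly two infinite symbols and is not a codeword.

Suppose only the $j$-neighbour is new, so that $t=\lambda_jb$ with $b\in B$. Let $h,i$ be the other two coordinates. The opposite word is obtained by putting $\infty_b$ in position $j$ of
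$$p^*=p+\frac{t}{\lambda_h}(e_j-e_h)+\frac{t}{\lambda_i}(e_j-e_i)\in D .$$
Two coordinates determine a word of $D$, so the opposite word is a codeword only if $\lambda(p^*)=t$. But
$$\lambda(p^*)-t=t\left(\frac{\lambda_j}{\lambda_h}+\frac{\lambda_j}{\lambda_i}-2\right)$$
equals $-5b/2$, $7b/2$ and $-4b$ for $j=1,2,3$ respectively. None of these is zero. ∎

For $q\equiv4\pmod6$ with $q\ge16$, take $k=5$. For $q\equiv3\pmod6$ with $q\ge27$, take $k=8$. In both cases $M(k)=f(k)$ by Theorem 1, and $n=q-k$ is coprime to 6.

A suitable set $B$ exists:

* For $n=11,17,19,23$, every element of $A$ is admissible, and $|A|\ge k$.
* For $n=25$, ten elements are admissible.
* For $n\ge29$, we have $|A|\ge14$ and at most $2+3$ elements are excluded.

This leaves $q=15$ and $q=21$.

### 4.3. The values 15 and 21

The *type* of $(x,y,z)\in\mathbb Z_q^3$ is $(y-z,\ z-x,\ x-y)$. Take all words whose type is $(0,0,0)$ or a cyclic shift of one of the following triples.

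* $q=15$: (1,3,11), (1,12,2), (3,8,4), (4,5,6), (5,14,11), (7,10,13), (8,9,13).
* $q=21$: (1,6,14), (1,18,2), (2,11,8), (3,7,11), (4,12,5), (5,7,9), (6,20,16), (9,19,14), (10,15,17), (10,19,13).

Each triple sums to zero, so it is the type of exactly $q$ words. The code therefore has $q\bigl(1+3(q-1)/2\bigr)=f(q)$ words. It is invariant under adding $(1,1,1)$ and under cyclic shifts of the coordinates. In particular, it suffices to check (L) for $j=1$.

A 1-edge joins words of types $(u,v,\ast)$ and $(u,v',\ast)$ with $v\ne v'$, and its label is $\{x,\ x+v-v'\}$. Each residue $u$ occurs at most twice in the list. The tables give the repeated residues, their two cyclic successors $v,v'$, and the difference up to sign modulo $q$.

| $u$ ($q=15$) | 1 | 3 | 4 | 5 | 8 | 11 | 13 |
|---|---|---|---|---|---|---|---|
| $v,v'$ | 3,12 | 8,11 | 3,5 | 6,14 | 4,9 | 1,5 | 7,8 |
| difference | 6 | 3 | 2 | 7 | 5 | 4 | 1 |

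| $u$ ($q=21$) | 1 | 2 | 5 | 6 | 7 | 9 | 10 | 11 | 14 | 19 |
|---|---|---|---|---|---|---|---|---|---|---|
| $v,v'$ | 6,18 | 1,11 | 4,7 | 14,20 | 9,11 | 5,19 | 15,19 | 3,8 | 1,9 | 13,14 |
| difference | 9 | 10 | 3 | 6 | 2 | 7 | 4 | 5 | 8 | 1 |

The differences in each table are distinct, so a label determines the two types. Since $q$ is odd, it also determines $x$, and hence the edge. This proves (L).

A word has three neighbours only if all three entries of its type are repeated residues. Up to the symmetries above, these words are the following.

| $q$ | type | word | opposite word | type of opposite word |
|---|---|---|---|---|
| 15 | (1,3,11) | (12,1,0) | (3,4,11) | (8,8,14) |
| 15 | (3,8,4) | (7,3,0) | (4,13,13) | (0,9,6) |
| 21 | (1,6,14) | (15,1,0) | (3,16,13) | (3,10,8) |
| 21 | (5,7,9) | (14,5,0) | (17,3,7) | (17,11,14) |
| 21 | (9,19,14) | (2,9,0) | (16,10,8) | (2,13,6) |

No type in the last column belongs to the code, so (O) holds. This completes the proof of Theorem 2. ∎
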